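\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathsf{E}}
\def\R{\mathbb{R}}

\title{The set $A(A+A)$ via collinear triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every finite set $A\subset\R$ with at least two elements satisfies
$$|A(A+A)|\gg\frac{|A|^{\frac32+\frac1{30}}}{(\log|A|)^{19/30}}.$$
This contains a theorem of Murphy, Roche-Newton and Shkredov, who obtained the exponent $\frac32+\frac1{178}$. The proof is self-contained. Its only tools are the ordering of the reals and the inequalities of Cauchy-Schwarz and H\"older. The same lemmas give their other main result, $|A(A+A+A+A)|\gg|A|^2/\log|A|$.
\end{abstract}

\section{Introduction}

The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small the sets
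$$A+A:=\{a+b:a,b\in A\}\quad\mbox{and}\quad AA:=\{ab:a,b\in A\}$$
can simultaneously be. One of its variations asks for a lower bound on a single set built from both operations, such as
$$A(A+A):=\{a(b+c):a,b,c\in A\}.$$
For finite $A\subset\R$, the Szemer\'edi-Trotter theorem gives $|A(A+A)|\gg|A|^{3/2}$. Murphy, Roche-Newton and Shkredov \cite{MRS} went beyond this exponent, proving that
\begin{equation}\label{old}
|A(A+A)|\gtrapprox|A|^{\frac32+\frac1{178}}.
\end{equation}

Their argument has two halves, both concerning the \textit{multiplicative energy} $\E^*(A)$, which counts the solutions to $a_1a_2=a_3a_4$ in $A$. The first half is the inequality
\begin{equation}\label{half1}
\E^*(A)\,|A(A+A)|^2\gtrapprox|A|^6,
\end{equation}
which suffices unless $\E^*(A)$ is close to $|A|^3$. The second half shows that, in the remaining case, $A+A$ already has more than $|A|^{3/2+c}$ elements.

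The difficulty lies in the second half, because Solymosi's bound $\E^*(A)\ll|A+A|^2\log|A|$ from \cite{solymosi} stops exactly at $3/2$. In \cite{MRS} it is overcome with the Balog-Szemer\'edi-Gowers theorem and a sum-product theorem of Li and Roche-Newton \cite{LRN}. The sequel \cite{MRS2} reaches $\frac32+\frac5{242}$. It extracts a structured subset by two rounds of pigeonholing, applies the Szemer\'edi-Trotter theorem to that subset, and then quotes a sum set theorem of Shkredov \cite{Sh}. Bloom \cite{bloom} obtained $\frac32+\frac1{42}-\epsilon$, and Zhi \cite{zhi} recently obtained $\frac32+\frac1{42}$, up to logarithms, over all fields of zero or large characteristic. Each of these proofs depends on a sum set estimate from the higher energy method of Schoen and Shkredov \cite{SS}.

In this paper the whole second half is replaced by the inequality
\begin{equation}\label{half2}
\E^*(A)\lessapprox|A+A|^{4/3}|A|^{8/9}.
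\end{equation}
Since $|A+A|\le|A(A+A)|$, substituting \eqref{half2} into \eqref{half1} gives
$$|A(A+A)|\gtrapprox|A|^{\frac32+\frac1{30}}$$
at once. To our knowledge this exponent is also new. Both \eqref{half1} and \eqref{half2} come from one estimate for collinear triples in $A\times A$, which takes a few lines to prove. We need no structured subset, no sum set theorem, and not even the Szemer\'edi-Trotter theorem.

The idea behind \eqref{half2} is as follows. A ratio $\lambda$ with many representations corresponds to a line through the origin containing many points of $A\times A$. Solymosi formed the vector sums of points on two neighbouring lines. Konyagin and Shkredov \cite{KS} used larger clusters of lines, which produce more sums provided that linear equations in three variables have few solutions on these lines. We observe that the number of such solutions is controlled by the number of collinear triples of $A\times A$ \textit{in the direction $\lambda$}. There are too few collinear triples for this number to be large in most directions.

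Most of the ingredients are known, although we prove all of them. Lemma \ref{triples} is a form of the collinear triples bound of Elekes and Ruzsa \cite{ER}, and proving such bounds by counting nearby pairs in a grid is a known device (see Solymosi and Tardos \cite{SoTa}). Lemma \ref{lower} is essentially \cite[Lemma 2.5]{MRS}, and a pinned version was derived from collinear triples in \cite{MRS2}. Lemma \ref{cluster} is a version of the clustering lemma in \cite{KS}. That paper also discards the lines of large additive energy, and it bounds $\E^*(A)$ when $AA$ is small. Collinear triples were counted slope by slope in \cite{MRSS}. Our contribution is the use of Lemma \ref{three} to link the triples to the clusters, which yields \eqref{half2} with no hypothesis on $AA$.

\subsection*{Structure of this paper}

Section 2 lists the lemmas and theorems. The lemmas are proved in section 3, and the theorems are deduced from them in section 4.

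\subsection*{Notation}

All sets are finite, and $\log$ means $\log_2$. We write $X\ll Y$ or $Y\gg X$ when $X\le CY$ for an absolute constant $C$. The symbols $\lessapprox$ and $\gtrapprox$ additionally hide a fixed power of $\log|A|$.

For a set $A$ of positive reals, put
$$A:A=\{a/b:a,b\in A\}\quad\mbox{and}\quad A_\lambda=\{x\in A:\lambda x\in A\}.$$
A ratio $\lambda$ has $|A_\lambda|$ representations in $A:A$, so
$$\sum_{\lambda\in A:A}|A_\lambda|=|A|^2\quad\mbox{and}\quad\sum_{\lambda\in A:A}|A_\lambda|^2=\E^*(A).$$

For $B\subset\R$, let $r_{B-\lambda B}(y)$ be the number of pairs $(b',b)\in B\times B$ with $b-\lambda b'=y$. These are the points of $B\times B$ on the line with slope $\lambda$ and intercept $y$. Thus
$$T_B(\lambda):=\sum_y r_{B-\lambda B}^3(y)$$
counts the ordered triples of points of $B\times B$, repetitions allowed, that lie on a common line of slope $\lambda$.

\section{Statement of results}

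\subsection{Preliminary Results - Collinear Triples and Energy}

Throughout this subsection, $A$ is a set of positive reals with $|A|\ge2$. The first lemma is our only incidence estimate.

\begin{lemma}\label{triples}
If $B\subset\R$ has at least two elements and $\Lambda$ is a set of at most $|B|^2$ positive reals, then
$$\sum_{\lambda\in\Lambda}T_B(\lambda)\ll|B|^4\log|B|.$$
\end{lemma}

It leads to a lower bound for the energy, which is \eqref{half1} when $B=C=A$.

\begin{lemma}\label{lower}
If $B,C\subset\R$ and $|B|,|C|\ge|A|$, then
$$\E^*(A)\,|A(B+C)|^2\gg\frac{|A|^4|B||C|}{\log(|B||C|)}.$$
\end{lemma}

The next lemma bounds linear equations in terms of collinear triples, and the one after it turns such a bound into many sums.

\begin{lemma}\label{three}
Let $X\subset A_\lambda$, $Y\subset A_\mu$ and $Z\subset\R$, and let $\alpha,\beta,\gamma$ be non-zero reals. The equation $\alpha x+\beta y=\gamma z$ has at most
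$$|Z|^{2/3}\,\big(T_A(\lambda)T_A(\mu)\big)^{1/6}$$
solutions $(x,y,z)\in X\times Y\times Z$.
\end{lemma}

\begin{lemma}\label{cluster}
Let $\Lambda\subset A:A$, and for each $\lambda\in\Lambda$ let $X_\lambda\subset A_\lambda$ have exactly $\tau\ge1$ elements. Suppose that, for all $\lambda,\mu,\nu\in\Lambda$ and all non-zero $\alpha,\beta,\gamma$, the equation $\alpha x+\beta y=\gamma z$ has at most $\sigma$ solutions in $X_\lambda\times X_\mu\times X_\nu$. Then, for every integer $1\le k\le|\Lambda|/2$,
$$|A+A|^2\ge\frac{k|\Lambda|\tau^4}{4\,(\tau^2+(k^2-1)\sigma)}.$$
\end{lemma}

Together these give \eqref{half2}. Solymosi's bound comes out of the same proof.

\begin{lemma}\label{upper}
We have
\begin{equation}\label{new}
\E^*(A)\ll|A+A|^{4/3}|A|^{8/9}(\log|A|)^{10/9}
\end{equation}
and
\begin{equation}\label{soly}
\E^*(A)\ll|A+A|^2\log|A|.
\end{equation}
\end{lemma}

\subsection{Main Results}

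Our main theorem implies \eqref{old}, which is \cite[Theorem 2.6]{MRS}.

\begin{theorem}\label{main1}
For every finite $A\subset\R$ with $|A|\ge2$,
$$|A(A+A)|\gg\frac{|A|^{\frac32+\frac1{30}}}{(\log|A|)^{19/30}}.$$
\end{theorem}

Longer sums need no further work. The next statement is \cite[Theorem 2.7]{MRS}, and the last one improves the exponent $\frac74+\frac1{284}$ of \cite[Theorem 2.8]{MRS}.

\begin{theorem}\label{main2}
For every finite $A\subset\R$ with $|A|\ge2$,
$$|A(A+A+A+A)|\gg\frac{|A|^2}{\log|A|}.$$
\end{theorem}

\begin{theorem}\label{main3}
For every finite $A\subset\R$ with $|A|\ge2$,
$$|A(A+A+A)|\gtrapprox|A|^{\frac74+\frac1{24}}.$$
\end{theorem}

\section{Proofs of Preliminary Results}

\subsection*{Proof of Lemma \ref{triples}}

Write $B=\{b_1<\dots<b_N\}$. For points $p=(b_i,b_j)$ and $q=(b_{i'},b_{j'})$ with $i<i'$ and $j<j'$, write $p<q$ and put $d(p,q)=(i'-i)+(j'-j)$. Given $p$, at most $d$ points $q>p$ have $d(p,q)=d$. Hence
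\begin{equation}\label{pairs}
\sum_{p<q}d(p,q)^{-2}\le N^2\sum_{d=1}^{2N}\frac1d\ll N^2\log N.
\end{equation}
Suppose that a line of positive slope meets $B\times B$ in the points $p_1<\dots<p_m$. The gaps $d_i=d(p_i,p_{i+1})$ have sum at most $2N$, so H\"older's inequality gives
$$(m-1)^3\le\Big(\sum_id_i\Big)^2\sum_id_i^{-2}\le4N^2\sum_id_i^{-2}.$$
Sum this over the lines that meet $B\times B$ and have slope in $\Lambda$. A pair of points lies on only one line, so \eqref{pairs} gives $\sum(m-1)^3\ll N^4\log N$. Finally, $m^3\le8(m-1)^3+1$, and there are at most $|\Lambda|N^2\le N^4$ such lines. \qed

\subsection*{Proof of Lemma \ref{lower}}

Let $w(\lambda)$ count the solutions to $b+c=\lambda(b'+c')$ with $b,b'\in B$ and $c,c'\in C$. The equation $a(b+c)=a'(b'+c')$, with $a,a'\in A$, then has $\sum_{\lambda\in A:A}|A_\lambda|w(\lambda)$ solutions. Applying Cauchy-Schwarz on both sides of this count,
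\begin{equation}\label{count}
\frac{(|A||B||C|)^2}{|A(B+C)|}\le\sum_{\lambda\in A:A}|A_\lambda|w(\lambda)\le\E^*(A)^{1/2}\Big(\sum_{\lambda\in A:A}w^2(\lambda)\Big)^{1/2}.
\end{equation}
Now $w(\lambda)=\sum_yr_{B-\lambda B}(y)\,r_{C-\lambda C}(-y)$. Since $\sum_yr_{B-\lambda B}(y)=|B|^2$, Cauchy-Schwarz gives $\sum_yr^2_{B-\lambda B}(y)\le|B|T_B(\lambda)^{1/2}$, and likewise for $C$. Therefore
$$w^2(\lambda)\le|B||C|\,T_B(\lambda)^{1/2}T_C(\lambda)^{1/2}.$$
Lemma \ref{triples} applies to both $B$ and $C$ with $\Lambda=A:A$, because $|A:A|\le|A|^2$. One more use of Cauchy-Schwarz yields
$$\sum_{\lambda\in A:A}w^2(\lambda)\ll|B|^3|C|^3\log(|B||C|).$$
Inserting this into \eqref{count} and squaring proves the lemma. \qed

\subsection*{Proof of Lemma \ref{three}}

By H\"older's inequality in the variable $z$, the number of solutions is at most $|Z|^{2/3}J^{1/3}$, where $J$ counts the solutions to
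$$\alpha x_1+\beta y_1=\alpha x_2+\beta y_2=\alpha x_3+\beta y_3,\qquad x_i\in X,\ y_i\in Y.$$
For $v\in\R^2$, let $g_X(v)$ count the triples in $X^3$ with $(x_1-x_2,x_1-x_3)=v$, and define $g_Y$ in the same way. Then
$$J=\sum_vg_X(v)\,g_Y(-\alpha v/\beta)\le\Big(\sum_vg_X^2(v)\Big)^{1/2}\Big(\sum_vg_Y^2(v)\Big)^{1/2}.$$
The sum $\sum_vg_X^2(v)$ counts the solutions to $x_1-x_1'=x_2-x_2'=x_3-x_3'$ in $X$. For each of them, the three points $(x_i,\lambda x_i')$ belong to $A\times A$ and lie on a line of slope $\lambda$. These points determine the solution, so the sum is at most $T_A(\lambda)$. Similarly, $\sum_vg_Y^2(v)\le T_A(\mu)$. \qed

\subsection*{Proof of Lemma \ref{cluster}}

Choose $\lfloor|\Lambda|/2k\rfloor\ge|\Lambda|/4k$ disjoint clusters, each consisting of $2k$ consecutive elements of $\Lambda$. For a given cluster, let $U$ be the set of points $(x,\lambda x)$, where $\lambda$ is one of its $k$ smallest elements and $x\in X_\lambda$. Define $V$ in the same way from its $k$ largest elements. Then $|U|=|V|=k\tau$ and
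$$U+V\subset(A+A)\times(A+A).$$
All coordinates are positive, so the slope of a vector $u+v$ lies between the slopes of $u$ and $v$. The sets $U+V$ from different clusters are therefore disjoint.

We now count the solutions to $u+v=u'+v'$ with $u,u'\in U$ and $v,v'\in V$. In coordinates, the equation reads
$$(x,\lambda x)+(y,\mu y)=(x',\lambda'x')+(y',\mu'y').$$
If $(\lambda,\mu)=(\lambda',\mu')$, then $u=u'$ and $v=v'$ by linear independence. This gives $k^2\tau^2$ solutions in all.

Fix one of the other $k^4-k^2$ choices of slopes. By symmetry, suppose that $\mu\ne\mu'$. Eliminating $y'$ gives
$$(\lambda-\mu')x+(\mu-\mu')y=(\lambda'-\mu')x'.$$
All three coefficients are non-zero, since $\lambda,\lambda'<\mu'$. So there are at most $\sigma$ choices for $(x,y,x')$, and each determines $y'$.

The total number of solutions is thus at most $k^2\tau^2+(k^4-k^2)\sigma$. By Cauchy-Schwarz,
$$|U+V|\ge\frac{(k\tau)^4}{k^2\tau^2+(k^4-k^2)\sigma}=\frac{k^2\tau^4}{\tau^2+(k^2-1)\sigma}.$$
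Summing over the clusters completes the proof. \qed

\subsection*{Proof of Lemma \ref{upper}}

Put $n=|A|$, and list the numbers $|A_\lambda|$, for $\lambda\in A:A$, as $r_1\ge r_2\ge\cdots$. Let $L$ be an index $j$ that maximises $jr_j^2$, and put $\tau=r_L$. Then
\begin{equation}\label{pigeon}
\E^*(A)\le L\tau^2\sum_{j\le n^2}\frac1j\ll L\tau^2\log n,\qquad L\tau\le n^2,\qquad\tau\le n.
\end{equation}
Define
$$K=\left(\frac{L\tau^4}{n^4\log n}\right)^{1/6}\le L^{1/6}\quad\mbox{and}\quad k=\lceil K\rceil.$$
We claim that
\begin{equation}\label{claim}
kL\tau^2\ll|A+A|^2.
\end{equation}
If $L<8$ this is clear, because $k\le2$ and $\tau\le n\le|A+A|$. So assume that $L\ge8$, in which case $k\le L/4$.

Take $L$ ratios with $|A_\lambda|\ge\tau$, and let $\Lambda$ consist of the $\lceil L/2\rceil$ of them for which $T_A(\lambda)$ is smallest. By Lemma \ref{triples},
$$T_A(\lambda)\ll\frac{n^4\log n}{L}\qquad\mbox{for all }\lambda\in\Lambda.$$
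Choose any subsets $X_\lambda\subset A_\lambda$ of size $\tau$. By Lemma \ref{three}, the hypothesis of Lemma \ref{cluster} holds with
$$\sigma\ll\tau^{2/3}\left(\frac{n^4\log n}{L}\right)^{1/3}=\frac{\tau^2}{K^2}.$$
Since $k^2-1\le4K^2$, we have $(k^2-1)\sigma\ll\tau^2$, and Lemma \ref{cluster} gives \eqref{claim}.

As $k\ge1$, the bound \eqref{soly} follows from \eqref{pigeon} and \eqref{claim}. For \eqref{new}, use $L\tau\le n^2$ to get
$$k^6\ge K^6=\frac{(L\tau^2)^3}{(L\tau)^2\,n^4\log n}\ge\frac{(L\tau^2)^3}{n^8\log n}.$$
Then \eqref{claim} gives $(L\tau^2)^{3/2}\ll|A+A|^2n^{4/3}(\log n)^{1/6}$, and \eqref{new} follows from \eqref{pigeon}. \qed

\section{Proofs of Main Results}

The sets in the three theorems are unchanged when $A$ is replaced by $-A$, and the theorems are trivial for $|A|\le4$. One of $A$ and $-A$ has at least $(|A|-1)/2$ positive elements. Passing to these elements, we may assume that $A$ consists of $n\ge2$ positive reals.

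\subsection*{Proof of Theorem \ref{main1}}

Let $M=|A(A+A)|$. The set $A(A+A)$ contains a dilate of $A+A$, so $|A+A|\le M$. Lemma \ref{lower} with $B=C=A$, followed by \eqref{new}, gives
$$\frac{n^6}{\log n}\ll\E^*(A)M^2\ll M^{10/3}n^{8/9}(\log n)^{10/9}.$$
Hence $M\gg n^{23/15}(\log n)^{-19/30}$, and $\frac{23}{15}=\frac32+\frac1{30}$. \qed

\subsection*{Proof of Theorem \ref{main2}}

We follow the deduction in \cite{MRS}. Lemma \ref{lower} with $B=C=A+A$, followed by \eqref{soly}, gives
$$\frac{n^4|A+A|^2}{\log n}\ll|A+A|^2\,|A(A+A+A+A)|^2\log n.$$
Cancel $|A+A|^2$ and take square roots. \qed

\subsection*{Proof of Theorem \ref{main3}}

By \eqref{new} and the trivial bound $\E^*(A)\le n^3$,
$$\E^*(A)\le\E^*(A)^{3/4}n^{3/4}\lessapprox|A+A|\,n^{17/12}.$$
Lemma \ref{lower} with $B=A$ and $C=A+A$ now gives
$$|A(A+A+A)|^2\gtrapprox\frac{n^5|A+A|}{\E^*(A)}\gtrapprox n^{43/12},$$
and $\frac{43}{24}=\frac74+\frac1{24}$. \qed

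\section*{Concluding remarks - the role of order}

The ordering of $\R$ enters twice. It makes the points on a line monotone in Lemma \ref{triples}, and it separates the clusters in Lemma \ref{cluster}. As written, the argument therefore applies only to real sets, unlike the incidence-based arguments of \cite{MRS} and \cite{zhi}, which extend to $\mathbb{C}$.

\end{document}
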